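\documentclass[a4paper,leqno]{article}
\usepackage{amsfonts,amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\MA}{\mathrm{MA}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\tr}{\mathrm{tr}\,}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\pf}{\noindent{\em Proof}. }
\newcommand{\eop}{\fbox{}\medskip}

\begin{document}
\title{{\bf The limits of dynamical systems of Bergman kernels in nonnegative Kodaira dimension}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We prove that the canonical measure of any smooth projective variety $X$ of nonnegative Kodaira dimension is the uniform limit of a single dynamical system of Bergman kernels. No Ricci iteration is needed, and KLT twists are allowed.

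We also determine the limit of Tsuji's original dynamical system, which is defined on $X$ itself, whenever $X$ has a good minimal model. This system converges uniformly. Its limit is the canonical measure exactly when the general fiber of the Iitaka fibration has geometric genus one. Otherwise the equation of the limit contains a new correction term. We give a threefold on which the limit is not even proportional to the canonical measure.
\end{abstract}
\tableofcontents

\section{Introduction}

Let $X$ be a smooth projective variety of nonnegative Kodaira dimension. Its canonical measure was found by Song and Tian (\cite{s-t}) through the K\"ahler-Ricci flow, and by Tsuji (\cite{can}) through Bergman kernels. Tsuji's starting point is the dynamical system on $X$ introduced in \cite{tu3}, in which each Bergman kernel is taken with respect to the inverse of the preceding one. He expected its normalized limit to play the role of a K\"ahler-Einstein volume form.

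The theorems of \cite{can} concern related systems on the base of the Iitaka fibration. When the discriminant part of the canonical bundle formula vanishes, one system is enough (\cite[Theorem 3.1]{can}). In general an infinite sequence of systems is used, one for each step of a Ricci iteration (\cite[Theorems 1.7 and 1.8]{can}; see also \cite{LC}). In both cases the limit of the Bergman metrics is a lower limit, and it is identified almost everywhere.

This article has two aims. The first is to replace the double limit by a single dynamical system which converges uniformly on all of $X$, including the singular fibers (Theorem \ref{single}). The second is to decide what the original system on $X$ converges to (Theorems \ref{total} and \ref{example}). Its limit turns out to be the canonical measure only when the general fiber carries a nonzero canonical form.

Let us recall the closest earlier results. For ample $K_X$ the convergence is due to Tsuji (\cite{KE}), and Song and Weinkove (\cite{s-w}) proved that it is uniform, with rate $O(m^{-1}\log m)$. For surfaces of general type and for orbifolds with isolated singularities, they obtained an almost everywhere statement for a modified system with an extra parameter. Cao, Guenancia and P\u{a}un (\cite{c-g-p}) carried out the double iteration for big adjoint bundles when the twisting metric has zero Lelong numbers. They point out that the obstacle to more singular twists is the use of the asymptotic expansion of Bergman kernels. Complete noncompact manifolds are treated in \cite{d-t}, and a probabilistic construction of the canonical measure is given in \cite{be2}.

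We use no asymptotic expansion and no derivative of the limit metric. Instead we build subsolutions of the dynamical systems out of Donaldson's balanced metrics (\cite{d}). The singularities are absorbed by a finite dimensional analogue of Ko\l odziej's estimate (\cite{ko}). The method gives no rate of convergence.
\medskip

\noindent{\bf Notations}
\begin{itemize}
\item We set $dd^c=\frac{\sqrt{-1}}{2\pi}\partial\bar\partial$. The letters $C,c$ denote positive constants which may change from line to line.
\item For a canonical form $\sigma$ on a $d$-fold, $\sigma\bar\sigma$ is the volume form $(\sqrt{-1})^{d^2}\sigma\wedge\bar\sigma$. The same notation is used for pluricanonical forms with values in a line bundle.
\item For a singular hermitian line bundle $(G,h)$, the Bergman kernel is $K(X,K_X+G,h)=\sum\sigma_i\bar\sigma_i$. Here $\{\sigma_i\}$ is an orthonormal basis of the holomorphic sections of $K_X+G$ with $\|\sigma\|^2=\int_X h\,\sigma\bar\sigma<\infty$. It has the extremal property $K=\sup\{\sigma\bar\sigma:\|\sigma\|\le1\}$.
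\item Let $Y\subset\PP^N$ be a normal projective variety of dimension $n$ and let $\omega\in c_1(\cO(1))$ be the Fubini-Study form. We write $|s|$ for the Fubini-Study norm of a section of $\cO_Y(k)$, and set
\[
d_k=\dim H^0(Y,\cO_Y(k))\sim\frac{\deg Y}{n!}k^n,\qquad \MA(u)=\frac{(\omega+dd^cu)^n}{\deg Y}.
\]
For a positive measure $\nu$ on $Y$, $\|\nu\|_p$ is the $L^p$-norm of its density with respect to $\MA(0)$. If $Y$ is a point, $\MA(u)$ is the unit mass.
\end{itemize}

\subsection{Canonical measures}\label{setting}

Let $X$ be a connected compact K\"ahler manifold. Let $(L,h_L)$ be a singular hermitian $\mathbb Q$-line bundle with semipositive curvature current and trivial multiplier ideal sheaf. We assume that the section ring of $K_X+L$ is finitely generated and is not $\CC$.

The main case is that of a projective $X$ with $\mathrm{Kod}(X)\ge0$ and $L=0$. Finite generation holds in this case, and more generally if $X$ is projective and $L$ is a KLT boundary (\cite{b-c-h-m,f-m}). It also holds for every $h_L$ as above if $K_X+L$ is big (\cite[Section 1]{c-g-p}).

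Fix a positive integer $a$ such that $aL$ is a line bundle and the ring $\bigoplus_kH^0(X,ka(K_X+L))$ is generated in degree one. Let $\sigma_0,\dots,\sigma_N$ be a basis of $H^0(X,a(K_X+L))$. It defines the Iitaka fibration
\[
f:X\dashrightarrow Y\subset\PP^N
\]
onto the canonical model $Y$. The variety $Y$ is normal, and $H^0(Y,\cO_Y(k))=H^0(X,ka(K_X+L))$. We set
\begin{equation}
n=\dim Y,\qquad S=\sum\sigma_i\bar\sigma_i,\qquad \Omega=S^{1/a}h_L,\qquad \nu_0=f_*\Omega .
\end{equation}
Functions on $Y$ are identified with their pullbacks. The volume form $\Omega$ has $L^p$ density for some $p>1$ by the openness theorem (\cite{g-z}). Hence so does $\nu_0$, for a smaller $p>1$ (Lemma \ref{push}). The density of $\nu_0$ is positive almost everywhere.

\begin{theorem}[\cite{e-g-z1}, \cite{c-g-z}, {\cite[Theorem C]{g-g-z}}]\label{MA}
Let $\nu$ be a measure on $Y$ with almost everywhere positive density and $\|\nu\|_p<\infty$ for some $p>1$. Then $\MA(u)=e^{u/a}\nu$ has a unique bounded $\omega$-plurisubharmonic solution $u$, and $u$ is continuous. Every bounded $\omega$-plurisubharmonic $v$ with $\MA(v)\ge e^{v/a}\nu$ satisfies $v\le u$. \fbox{}
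\end{theorem}

\begin{definition}
Let $u_{can}$ be the solution for $\nu=\nu_0$. The probability measure $\mu_{can}=e^{u_{can}/a}\Omega$ on $X$ is the {\bf canonical measure}. \fbox{}
\end{definition}

For $L=0$ this is the measure of \cite{s-t,can} divided by its total mass, and $\frac{2\pi}{a}(\omega+dd^cu_{can})$ is the canonical K\"ahler current.

\subsection{A single dynamical system}

Let $h_0$ be any $C^\infty$ hermitian metric on $K_X+L$. For $k\ge1$ we set
\begin{equation}\label{sys1}
h_k=\Big(\frac1{d_k}K\big(X,ka(K_X+L),h_{k-1}^{ka-1}h_L\big)\Big)^{-\frac1{ka}}.
\end{equation}
In the double system of \cite{can}, a factor $h^{a-1}$ of the weight is kept fixed during each step of the Ricci iteration. In (\ref{sys1}) it is updated together with the rest. For fixed $k$ and $L=0$, the map $h_{k-1}\mapsto h_k$ is the one iterated in \cite{d,be1}. Here it is applied only once at each level.

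\begin{theorem}\label{single}
In the setting of Section \ref{setting}, there are numbers $\varepsilon_k\to0$ such that
\[
e^{-\varepsilon_k}\mu_{can}\le h_k^{-1}h_L\le e^{\varepsilon_k}\mu_{can}
\]
holds on $X$. \fbox{}
\end{theorem}

In particular the theorem applies to every smooth projective variety of nonnegative Kodaira dimension, whatever the discriminant of its Iitaka fibration.

\subsection{The original dynamical system}

Now let $X$ be projective with $\mathrm{Kod}(X)\ge0$, and let $L=0$. We call a line bundle $A$ on $X$ {\bf admissible} if $A+jK_X$ is globally generated for $0\le j<a$. Every sufficiently ample line bundle is admissible. Let $h_A$ be any $C^\infty$ hermitian metric on $A$. The system of \cite{tu3} is
\begin{equation}\label{sys2}
K_0=h_A^{-1},\qquad K_m=K(X,A+mK_X,K_{m-1}^{-1}).
\end{equation}
Let $M_m$ be the space of square integrable sections which defines $K_m$, and let $N_m=\dim M_m$. We consider the continuous volume forms
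\begin{equation}
\mu_m=\Big(\frac{h_AK_m}{N_1\cdots N_m}\Big)^{1/m}.
\end{equation}
Let $F$ be a general fiber of a resolution of $f$. Since $\mathrm{Kod}(F)=0$, its geometric genus $p_g(F)$ is $0$ or $1$.

\begin{theorem}\label{total}
Suppose that $X$ has a good minimal model and that $A$ is admissible. There is a continuous function $\lambda:Y^\circ\to(0,1]$ on a nonempty Zariski open subset of $Y$, independent of $h_A$, with the following properties.
\begin{enumerate}
\item[(1)] The sequence $\mu_m$ converges uniformly on $X$ to $\mu_A=e^{u_A/a}\Omega$, where $u_A$ is the continuous $\omega$-plurisubharmonic solution of
\begin{equation}\label{newKE}
\MA(u_A)=e^{u_A/a}\lambda^{-1}\nu_0 .
\end{equation}
\item[(2)] If $p_g(F)=1$, then $\lambda\equiv1$ and $\mu_A=\mu_{can}$. Moreover the successive quotients $K_m/(N_mK_{m-1})$ converge to $\mu_{can}$ in total variation.
\item[(3)] If $p_g(F)=0$, then $\lambda<1$ everywhere and $\int_X\mu_A<1$. \fbox{}
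\end{enumerate}
\end{theorem}

The number $\lambda(y)$ is the growth rate of the same dynamical system run on the fiber over $y$ (Section \ref{corr}). By (\ref{dim}) below, $(N_1\cdots N_m)^{1/m}\sim c\,(m!)^{n/m}$. So the normalization by factorials used in \cite{can} changes the limit only by a constant factor. The next theorem shows that no normalization removes the discrepancy in (3).

\begin{theorem}\label{example}
There is a smooth projective threefold $X$ with $\mathrm{Kod}(X)=1$ such that, for every admissible $A$, the limit $\mu_A$ is not a constant multiple of $\mu_{can}$. \fbox{}
\end{theorem}

Good minimal models exist for varieties of general type (\cite{b-c-h-m}), and for varieties of dimension at most three with $\mathrm{Kod}\ge0$ (see \cite{k-m}). According to the recent preprints \cite{oai,h-j-l}, they exist whenever $K_X$ is pseudoeffective. Granting this, Theorem \ref{total} covers every smooth projective variety with pseudoeffective canonical bundle. Our proofs do not use these preprints.

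\section{Construction of subsolutions from balanced metrics}

In this section $Y\subset\PP^N$ is a normal projective variety of dimension $n\ge1$. The goal is Proposition \ref{sub}, which gives the lower estimate for both dynamical systems.

\subsection{Setup}

Let $\nu$ be a probability measure. A basis $s_1,\dots,s_D$ of a linear system is {\bf $\nu$-balanced} if
\[
\int\frac{s_i\bar s_j}{\sum_ls_l\bar s_l}\,d\nu=\frac{\delta_{ij}}{D}.
\]
We quote two results.

\begin{theorem}[{\cite[Theorem B]{b-b-g-z}}]\label{BBGZ}
Let $H$ be an ample line bundle on a projective manifold of dimension $n$. Let $T\in c_1(H)$ be a closed positive current with bounded potentials, and let $\nu=T^n/H^n$. For $k\gg1$ the space $H^0(kH)$ has a $\nu$-balanced basis $\{s_i\}$, and $\frac1kdd^c\log\sum s_i\bar s_i$ converges weakly to $T$. \fbox{}
\end{theorem}

\begin{theorem}[{\cite[Section 1]{e-g-z2}}]\label{visc}
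Let $\nu$ be a continuous volume form on an open subset of $Y_{reg}$, and let $v$ be a bounded upper semicontinuous function there. Suppose that, whenever a $C^2$ function $q$ touches $v$ from above at a point, we have $\omega+dd^cq\ge0$ and $\MA(q)\ge e^{q/a}\nu$ at that point. Then $v$ is $\omega$-plurisubharmonic and $\MA(v)\ge e^{v/a}\nu$ as measures. \fbox{}
\end{theorem}

We use Hartogs' lemma in the following form. Suppose that quasi-plurisubharmonic functions $v_j$ on a compact manifold have $dd^cv_j$ uniformly bounded below, and converge in $L^1$ to a function dominated by a continuous function $g$. Then $\limsup_j\sup(v_j-g)\le0$. On $Y$ we apply this after passing to a resolution.

The next lemma is well known (cf.\ \cite{s-t}).

\begin{lemma}\label{push}
Let $(Z,\omega_Z)$ be a connected compact K\"ahler manifold with volume form $dV$, let $g:Z\dashrightarrow Y$ be a dominant meromorphic map, and let $p>1$. There are $p'>1$ and $C$ such that $\|g_*(\phi\,dV)\|_{p'}\le C\|\phi\|_{L^p}$ for all $\phi\ge0$. \fbox{}
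\end{lemma}
\pf Pulling a volume form back by a modification increases the $L^p$-norm of its density by at most a constant factor. So we may assume that $g$ is holomorphic. Write $g^*\omega^n\wedge\omega_Z^{\dim Z-n}=J\,dV$. The direct image of this form is a constant multiple of $\omega^n$. Locally $J$ is comparable to the sum of the squared moduli of the $n\times n$ minors of $dg$, so a small negative power of $J$ is integrable. By H\"older's inequality, $\int(\phi/J)^{p'}J\,dV\le C\|\phi\|_{L^p}^{p'}$ for $p'$ close to $1$. Jensen's inequality on the fibers finishes the proof. \eop

\begin{definition}
Let $\psi$ be a continuous function on $Y$. A {\bf peak function} for $\psi$ of level $k$ at $y$ is a function $w=|s|^2e^{-\psi}$, with $s\in H^0(Y,\cO_Y(k))$, such that $w\le1$ and $w(y)=1$. We write $\psi\in\cP_k$ if there is one at every point of $Y$. \fbox{}
\end{definition}

The set $\cP_k$ is stable under finite maxima and under adding constants, and $\cP_j+\cP_k\subset\cP_{j+k}$. If sections $s_i$ of $\cO_Y(k)$ have no common zero, then $\log\sum|s_i|^2\in\cP_k$. By the Cauchy-Schwarz inequality its peak functions can be taken to come from {\bf unit sections}, that is, from sections $\sum c_is_i$ with $\sum|c_i|^2=1$. In particular $0\in\cP_1$. Its peak function at $y$ is
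\begin{equation}\label{gauss}
\xi_y=\cos^2\dist(y,\cdot)\le e^{-\dist(y,\cdot)^2},
\end{equation}
where $\dist$ is the Fubini-Study distance of $\PP^N$.

\begin{lemma}\label{chi}
Let $u$ be a continuous $\omega$-plurisubharmonic function on $Y$ and let $\varepsilon>0$. There is a function $\chi$ with $|\chi-u|\le\varepsilon$ such that $j\chi\in\cP_j$ for all $j\gg1$. \fbox{}
\end{lemma}
\pf By \cite{c-g-z}, $u$ is a decreasing limit of restrictions of smooth $\omega$-plurisubharmonic functions on $\PP^N$. By Dini's theorem and Tian's approximation theorem (\cite{ti}) on $\PP^N$, there is a basis $\{P_i\}$ of the forms of some degree $b$ such that $\chi_0=\frac1b\log\sum|P_i|^2$ satisfies $|\chi_0-u|\le\varepsilon/2$ on $Y$. We have $b\chi_0\in\cP_b$.

For small $t\ge0$ the function $\|z\|^2e^{t\chi_0}$ is convex on $\CC^{N+1}$, so its square root is a norm. The Hahn-Banach theorem then gives $t\chi_0\in\cP_1$. Adding these two kinds of weights, we find $j_1$ such that $t\chi_0\in\cP_j$ whenever $0\le t\le j-j_1$. Take $\chi=(1-\delta)\chi_0$ with $\delta>0$ small. \eop

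\subsection{Periodic balanced metrics}

Let $Z$ be a connected compact complex manifold with an absolutely continuous probability measure $\mu$. For $m\in\mathbb Z/\ell$, let $E_m$ be a space of dimension $r_m\ge1$ of holomorphic sections of some singular hermitian line bundle. Let $\mathcal K_m$ be the set of functions $\sum|t_i|^2$, where $\{t_i\}$ spans $E_m$. Any two members of $\mathcal K_m$ have bounded ratio.

We assume that the quotient of a member of $\mathcal K_m$ by a member of $\mathcal K_{m-1}$ is $\mu$-integrable. For $\Theta\in\mathcal K_{m-1}$ we set
\[
T_m\Theta=\frac1{r_m}\sum|t_i|^2\in\mathcal K_m,
\]
where $\{t_i\}$ is an orthonormal basis of $E_m$ for $\int|t|^2\Theta^{-1}d\mu$. The map $T_m$ is order preserving and homogeneous of degree one.

\begin{lemma}\label{eigen}
There are $\lambda\in(0,1]$ and $\Theta_m\in\mathcal K_m$ such that $T_m\Theta_{m-1}=\lambda\Theta_m$ for all $m\in\mathbb Z/\ell$. They have the following properties.
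\begin{enumerate}
\item[(1)] If $\Theta'_m\in\mathcal K_m$ satisfy $c\,\Theta'_m\le T_m\Theta'_{m-1}\le C\Theta'_m$ for all $m$, then $c\le\lambda\le C$. In particular $\lambda$ is unique.
\item[(2)] $\int(\Theta_m/\Theta_{m-1})\,d\mu=\lambda^{-1}$ for every $m$. We have $\lambda=1$ if and only if $\Theta_m=\Theta_{m-1}$ $\mu$-almost everywhere for every $m$. \fbox{}
\end{enumerate}
\end{lemma}

For $\ell=1$ this is the existence of balanced bases (\cite{b-l-y,d}).
\medskip

\pf Fix bases of the $E_m$. A semipositive hermitian matrix $G$ of size $r_m$ then defines a sum of squares $\Theta_{m,G}$. The map $T_m$ is induced by a map $\Phi_m$ on positive definite matrices, given by $r_m^{-1}$ times the inverse Gram matrix. Each $\Phi_m$ is continuous, order preserving and homogeneous. Put $\Phi=\Phi_\ell\circ\dots\circ\Phi_1$ and $\mathcal C_\delta=\{G\ge\delta I,\ \tr G=1\}$. We claim that
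\[
\sup_{G\in\mathcal C_\delta}\int\frac{\delta\,\Theta_{1,I}}{\Theta_{0,G}}\,d\mu\longrightarrow0\qquad(\delta\to0).
\]
Indeed, the integrand is at most $\Theta_{1,I}/\Theta_{0,I}$, which is integrable. If $\delta_j\to0$ and $G_j\in\mathcal C_{\delta_j}$ converge to $G$, then $G\ne0$, so $\Theta_{0,G}>0$ almost everywhere. The claim follows by dominated convergence.

Thus $\Phi_1(G)\ge\Lambda_\delta\delta I$ on $\mathcal C_\delta$, with $\Lambda_\delta\to\infty$. It follows that $c\Lambda_\delta\delta I\le\Phi(G)\le\Phi(I)$. For small $\delta$ the map $\Phi/\tr\Phi$ therefore sends the compact convex set $\mathcal C_\delta$ into itself. Brouwer's theorem gives $G$ and $\lambda>0$ with $\Phi(G)=\lambda^\ell G$. We set $\Theta_0=\Theta_{0,G}$ and $\Theta_m=\lambda^{-1}T_m\Theta_{m-1}$.

To get (1), apply the maps $T_m$ repeatedly to $\Theta_0$ and $\Theta_0'$, whose ratio is bounded above and below. The formula in (2) follows from $\int(T_m\Theta/\Theta)\,d\mu=1$. The product of the $\ell$ quotients $\Theta_m/\Theta_{m-1}$ is $1$. So the inequality of arithmetic and geometric means gives $\lambda\le1$ and the case of equality. \eop

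\subsection{A uniform estimate for balanced metrics}

Let $dV$ be the invariant probability measure on $\PP^n$. Let $V=H^0(\PP^n,\cO(k))$ and $D=\dim V$. We give $V$ the norm $\|s\|^2=D\int|s|^2dV$. For a subspace $W\subset V$ we set $B_W=\sum|e_i|^2$, where $\{e_i\}$ is an orthonormal basis of $W$. By symmetry $B_V\equiv1$.

\begin{lemma}\label{small}
Let $1\le j\le k$ and $\mathrm{codim}\,W<\binom{j+n}{n}$. Then for every $x\ge0$ the set $\{B_W\le D^{-1}e^{-jx}\}$ has volume at most $Ce^{-cx}$, where $C$ and $c$ depend only on $n$. \fbox{}
\end{lemma}
\pf Take standard affine coordinates $z$ centered at an arbitrary point, and let $r=\sqrt{j/k}\le1$. By the assumption on the codimension, $W$ contains a section $s$ given by a nonzero polynomial $Q(z)$ of degree at most $j$. Normalize it by $\sup_{|z|\le r}|Q|=1$. The maximum principle on lines and Bernoulli's inequality give
\[
|Q(z)|^2\le\max(1,|z|^2/r^2)^j\le(1+k|z|^2/j)^j\le(1+|z|^2)^k .
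\]
Hence $|s|\le1$ and $\|s\|^2\le D$. On $\{|z|\le r\}$ we obtain
\[
B_W\ge D^{-1}|s|^2\ge D^{-1}e^{-j}|Q|^2 .
\]
The plurisubharmonic function $v=\frac1j\log|Q(rz)|^2$ satisfies $v\le\log^+|z|^2$ and $\sup_{|z|\le1}v=0$. Such functions form a compact family, so $\int_{|z|\le1}e^{-cv}\le C$ (\cite[Theorem 4.4.5]{h}). Thus the set in the lemma fills a proportion at most $Ce^{-cx}$ of the ball $\{|z|\le r\}$. Averaging over the center of the ball proves the lemma. \eop

\begin{proposition}\label{kolo}
Let $\nu$ be a probability measure on $\PP^n$ with $\|\nu\|_p\le2$, where $p>1$. Let $\{s_i\}$ be a $\nu$-balanced basis of $V$. Then the oscillation of $\beta=\log\sum|s_i|^2$ is at most $Ck$, where $C$ depends only on $n$ and $p$. \fbox{}
\end{proposition}
\pf After a unitary change of the $s_i$ and a rescaling, we have $s_i=e^{-t_i/2}e_i$, where $\{e_i\}$ is orthonormal and $0=t_1\le\dots\le t_D$. Then $-t_D\le\beta\le0$, and we must bound $t_D$. Let $J(t)$ be the number of indices $i$ with $t_i>t$.

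Suppose that $J(t)<\binom{j+n}{n}$ with $1\le j\le k$. Let $W$ be the span of the $e_i$ with $t_i\le t$, so that $e^\beta\ge e^{-t}B_W$. For $x\ge0$ put $t'=t+jx+\log(2D^2)$. The balancing condition, Lemma \ref{small} and H\"older's inequality give
\[
\frac{J(t')}{D}=\int\sum_{t_i>t'}|s_i|^2e^{-\beta}d\nu\le\int\min\Big(1,\frac{e^{t-t'}}{B_W}\Big)d\nu\le C_1e^{-c_1x}+\frac1{2D}.
\]
Since $J(t')$ is an integer, this implies $J(t')\le2C_1De^{-c_1x}$.

Let $j_l=\lfloor2^{-l}k\rfloor$. Since $D\le(2k)^n$, we have $\binom{j_{l+1}+n}{n}\ge2^{-(l+2)n}D/n!$. Take $x=C_2(l+1)$, with $C_2$ large in terms of $n$ and $p$. As long as $j_l\ge1$, we get
\[
J(t)<\binom{j_l+n}{n}\ \Longrightarrow\ J\big(t+C_2(l+1)j_l+\log(2D^2)\big)<\binom{j_{l+1}+n}{n}.
\]
We start from $J(0)<D=\binom{j_0+n}{n}$. After at most $1+\log_2k$ steps we reach $j_l=0$, where $J<1$. Therefore
\[
t_D\le C_2k\sum_{l\ge0}(l+1)2^{-l}+(1+\log_2k)\log(2D^2)\le Ck.\quad\fbox{}
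\]

\begin{corollary}\label{barrier}
For $p>1$ there is a constant $C=C(Y,p)$ with the following property. For every $k\ge1$ and every measure $\nu$ on $Y$ with $\|\nu\|_p<\infty$, there is $\beta\in\cP_k$ with $|\beta|\le Ck$ which has at each point a peak function $w$ with
\[
\int_Yw\,d\nu\le C\|\nu\|_p\,k^{-n}.\quad\fbox{}
\]
\end{corollary}
\pf Let $g:Y\to\PP^n$ be a linear projection whose center does not meet $Y$. Lemma \ref{push}, applied on a resolution of $Y$, gives $\|g_*\nu\|_{p'}\le C_0\|\nu\|_p$. After adding a multiple of $dV$, we get $g_*\nu\le C_0\|\nu\|_p\,\nu_1$ for a probability measure $\nu_1$ with $\|\nu_1\|_{p'}\le2$.

Let $\{s_i\}$ be a $\nu_1$-balanced basis of $V$ with $\sup\sum|s_i|^2=1$, and put $\beta=\log\sum|g^*s_i|^2$. The two Fubini-Study metrics on $g^*\cO(1)=\cO_Y(1)$ are comparable, so $|\beta|\le Ck$ by Proposition \ref{kolo}. Every unit section $s$ satisfies $\int|s|^2e^{-\beta}d\nu\le C_0\|\nu\|_p/D$. \eop

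\subsection{The subsolutions}

\begin{proposition}\label{sub}
Let $u$ be a continuous $\omega$-plurisubharmonic function on $Y$ with $\|\MA(u)\|_p<\infty$, where $p>1$, and let $\eta>0$. There is $\varepsilon_0>0$ with the following property. For every measure $\nu'$ with $\|\nu'\|_p\le\varepsilon_0$, there are $c>0$ and functions $\psi_k\in\cP_k$, defined for $k\gg1$, such that:
\begin{enumerate}
\item[(1)] $|\psi_{k+1}-\psi_k-u|\le\eta$ on $Y$;
\item[(2)] at every $y\in Y$, $\psi_k$ has a peak function $w$ with
\[
w\le e^{-ck\,\dist(y,\cdot)^2},\qquad\int_Yw\,(\MA(u)+\nu')\le\frac{e^\eta}{d_k}.\quad\fbox{}
\]
\end{enumerate}
\end{proposition}

If $Y$ is a point, the statement holds with $\psi_k=ku$.
\medskip

\pf Put $\nu=\MA(u)$. Let $\delta>0$ be small and let $\varepsilon_0=\delta^{n+1}$. The constants $C$ below depend only on $Y$, $p$ and $u$.

{\em Step 1: weights which are good outside a small set}. Let $\pi:\tilde Y\to Y$ be a projective resolution. By Kodaira's lemma there are an effective $\mathbb Q$-divisor $E$, a K\"ahler form $\tilde\omega$ and a function $\phi\le u$ on $\tilde Y$ with $\pi^*\omega+dd^c\phi=\tilde\omega+[E]$. For a small rational $\gamma>0$, the class $H=\pi^*\cO(1)-\gamma E$ is ample. It contains the current
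\[
T=(1-\gamma)\pi^*(\omega+dd^cu)+\gamma\tilde\omega,
\]
which has bounded potentials. We have
\begin{equation}\label{nuT}
\nu\le(1-\gamma)^{-n}\,\frac{H^n}{\deg Y}\cdot\frac{T^n}{H^n}.
\end{equation}
Apply Theorem \ref{BBGZ} to an integral multiple $bH$, and multiply the balanced bases of $H^0(kH)$ by the canonical section of $k\gamma E$. For large $k$ divisible by $b$, this gives sections $s_i$ of $\cO_Y(k)$. After a rescaling, $\alpha_k=\log\sum|s_i|^2$ satisfies
\[
\alpha_k/k\longrightarrow(1-\gamma)u+\gamma\phi\le u\qquad\mbox{in }L^1(\tilde Y).
\]
Let $Z_k=\{\alpha_k<k(u-\delta)\}$. If $\gamma$ is small enough, then for all large $k$ divisible by $b$ and all unit sections $s$ we have
\begin{equation}\label{step1}
\alpha_k\le k(u+\delta),\qquad\|1_{Z_k}\nu\|_p\le\varepsilon_0,\qquad\int|s|^2e^{-\alpha_k}d\nu\le\frac{1+\delta}{d_k}.
\end{equation}
The first inequality is Hartogs' lemma. The second holds because $\limsup_k\mathrm{vol}(Z_k)$ tends to $0$ with $\gamma$. The third follows from (\ref{nuT}) and $\dim H^0(kH)\sim H^nk^n/n!$.

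{\em Step 2: truncation}. By Lemma \ref{chi} we choose $\chi$ with $u-3\delta\le\chi\le u-2\delta$ and $j\chi\in\cP_j$ for $j\gg1$. Put $\alpha'_k=\max(\alpha_k,k\chi)$, so that $|\alpha'_k-ku|\le3\delta k$. At each $y$ this weight has a peak function $w'$ with
\begin{equation}\label{step2}
\int_{Y\setminus Z_k}w'\,d\nu\le\frac{1+\delta}{d_k}.
\end{equation}
Indeed, if $\alpha_k(y)\ge k\chi(y)$, we use a unit section and (\ref{step1}). Otherwise we use a section which peaks at $y$ for $k\chi$. Then $w'\le e^{k\chi-\alpha_k}\le e^{-\delta k}$ outside $Z_k$.

{\em Step 3: absorbing the small set}. Write an arbitrary large $k$ as $k_1+k_2+k_3$. Here $k_1$ is the largest multiple of $b$ below $(1-3\delta)k$ and $k_2=\lceil\delta k\rceil$, so that $k_3\ge\delta k$. Apply Corollary \ref{barrier} at level $k_2$ to $\nu''=1_{Z_{k_1}}\nu+\nu'$. We obtain $\alpha''\in\cP_{k_2}$ with $|\alpha''|\le C\delta k$, and peak functions $w''$ with
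\[
\int w''d\nu''\le C\delta^{n+1}(\delta k)^{-n}\le C\delta/d_k.
\]
Put $\beta_k=\alpha'_{k_1}+\alpha''$. Then $w=w'w''\xi_y^{k_3}$ is a peak function for $\beta_k$ of level $k$ at $y$. Each of its three factors is at most $1$. So (\ref{gauss}) and (\ref{step2}) give
\begin{equation}\label{step3}
|\beta_k-k\chi|\le C_1\delta k,\qquad w\le e^{-\delta k\,\dist(y,\cdot)^2},\qquad\int w\,(\nu+\nu')\le\frac{1+C_1\delta}{d_k}
\end{equation}
for all $k\ge k_0$, with $C_1=C_1(Y,p,u)\ge3$.

{\em Step 4: regularity in $k$}. Let $0<\theta<1/3$ and take $\delta=\theta^2/(5C_1)$ above. We define
\[
\psi_k=k\chi+\sup_{j\ge k_0}\big\{\beta_j-j\chi-\theta\,|j-(1-\theta)k|\big\}.
\]
The term with $j=\lfloor(1-\theta)k\rfloor$ is at least $-\theta^2k/5-\theta$. A term with $\Delta=|j-(1-\theta)k|\ge\theta k/2$ is at most $\theta^2(k+\Delta)/5-\theta\Delta\le-\theta^2k/4$. So for large $k$ only the indices with
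\[
(1-3\theta/2)k<j<(1-\theta/2)k
\]
matter. Every term changes by at most $\theta$ when $k$ increases by one. Hence $|\psi_{k+1}-\psi_k-u|\le\theta+3\delta\le2\theta$.

Given $y$, choose an index $j$ which attains the supremum at $y$. Multiply the section of Step 3 for $\beta_j$ by a section which peaks at $y$ for $(k-j)\chi\in\cP_{k-j}$. This gives a peak function for $\psi_k$ at $y$, and it is dominated by the one for $\beta_j$. By (\ref{step3}) it has the required decay, and its integral is at most $(1+C_1\delta)/d_j\le(1+C\theta)/d_k$. It remains to take $\theta$ small in terms of $\eta$. \eop

\section{Convergence of the single dynamical system}

In this section we prove Theorem \ref{single}. Write $u=u_{can}$. By induction, all sections of $ka(K_X+L)$ are square integrable in (\ref{sys1}), and $h_k^{-a}=Se^{u_k}$ for $k\ge1$, where $u_k$ is a continuous $\omega$-plurisubharmonic function on $Y$. For $k\ge2$ the system reads
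\begin{equation}\label{uk}
e^{ku_k}=\frac1{d_k}\sup_{s\ne0}\frac{|s|^2}{\|s\|_k^2},\qquad\|s\|_k^2=\int_Y|s|^2e^{-(k-1/a)u_{k-1}}d\nu_0 .
\end{equation}
We have to show that $u_k\to u$ uniformly on $Y$.

\begin{lemma}\label{low1}
$\liminf_{k\to\infty}\inf_Y(u_k-u)\ge0$. \fbox{}
\end{lemma}
\pf Fix $\eta>0$ and take $\psi_k$ from Proposition \ref{sub} with $\nu'=0$. By property (1), $|\psi_k/k-u|\le2\eta$ for large $k$. Put $x_k=\sup_Y(\psi_k/k-u_k)$. Then
\[
\Big(k-\frac1a\Big)(u_{k-1}+x_{k-1})\ge\psi_{k-1}+\Big(1-\frac1a\Big)\frac{\psi_{k-1}}{k-1}\ge\psi_k-\frac ua-3\eta .
\]
Let $w=|s|^2e^{-\psi_k}$ be the peak function at $y$. Since $e^{u/a}\nu_0=\MA(u)$, we get
\[
\|s\|_k^2\le e^{(k-1/a)x_{k-1}+4\eta}/d_k .
\]
Inserting $s$ in (\ref{uk}) at the point $y$, and letting $y$ vary, gives $kx_k\le(k-1/a)x_{k-1}+4\eta$. That is,
\[
x_k-4a\eta\le\Big(1-\frac1{ka}\Big)(x_{k-1}-4a\eta).
\]
Since $\sum1/k=\infty$, we conclude that $\limsup x_k\le4a\eta$. Now let $\eta\to0$. \eop

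For the upper estimate we use H\"older's inequality as in \cite[Section 3.1]{can}. Let $I_k=\int e^{u_k/a}d\nu_0$. Summing over an orthonormal basis in (\ref{uk}) gives
\[
\int_Ye^{k(u_k-u_{k-1})}\,e^{u_{k-1}/a}d\nu_0=1 .
\]
H\"older's inequality with exponent $ka$ yields $I_k\le I_{k-1}^{1-1/(ka)}$. Hence
\[
\limsup I_k\le1=\int e^{u/a}d\nu_0 .
\]
Together with Lemma \ref{low1}, this shows that $e^{u_k/a}\to e^{u/a}$ in $L^1(\nu_0)$. So $u_k\to u$ in measure. By the compactness of normalized $\omega$-plurisubharmonic functions, the convergence holds in $L^1$ on a resolution of $Y$. Since $u$ is continuous, Hartogs' lemma gives $\limsup\sup_Y(u_k-u)\le0$. This proves Theorem \ref{single}. \eop

\section{The limit of the original dynamical system}

In this section we prove Theorems \ref{total} and \ref{example}. We write $R_m=H^0(X,mK_X)$ and $R=\bigoplus R_m$.

\subsection{Setup}

\begin{lemma}\label{module}
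The space $M=\bigoplus_{m\ge1}M_m$ is a finitely generated $R$-module. For every $m$ there is $c_m>0$ with $h_AK_m\ge c_m\Omega^m$. \fbox{}
\end{lemma}
\pf Let $\sigma\in R_j$ and suppose that $\sigma\bar\sigma K_{m-1}\le CK_{m+j-1}$. Then multiplication by $\sigma$ maps $M_m$ into $M_{m+j}$, with squared norm at most $C$. The extremal property gives $\sigma\bar\sigma K_m\le CK_{m+j}$. So the single inequality
\begin{equation}\label{start}
\sigma\bar\sigma K_0\le CK_j
\end{equation}
implies $\sigma M_m\subset M_{m+j}$ and $\sigma\bar\sigma K_m\le CK_{m+j}$ for all $m$.

Since $A$ is admissible, $K_0,\dots,K_{a-1}$ vanish nowhere. Hence $M_a\supset R_aH^0(X,A)$, and (\ref{start}) holds for $j=a$. It follows that $K_{ka+j}\ge cS^kK_j$ for $0\le j<a$, with $c$ depending on $k$. This gives the second assertion. For any $\sigma\in R_j$, the section $\sigma^a$ is a form of degree $j$ in $\sigma_0,\dots,\sigma_N$, so $\sigma\bar\sigma\le C\Omega^j$. Thus (\ref{start}) always holds, and $M$ is an $R$-module.

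Let $X_{min}$ be a good minimal model and let $A_{min}$ be the birational transform of $A$. Then $M$ embeds in $\bigoplus_{m\ge0}H^0(X_{min},\cO(A_{min}+mK_{X_{min}}))$. This module is finitely generated because $K_{X_{min}}$ is semiample. Since $R$ is noetherian, so is $M$. \eop

Choose $m_0$ such that $M_{m+a}=R_aM_m$ for $m\ge m_0$. For such $m$ we always write
\[
m=b+ka,\qquad m_0\le b<m_0+a,
\]
so that $M_m=R_{ka}M_b$. Let $X'\to X$ be a smooth projective modification on which the base ideals of $R_a$ and of the $M_b$ are invertible. We pull back all sections to $X'$ as $A$-valued pluricanonical forms, which does not change the integrals. Now $f:X'\to Y$ is a morphism with connected fibers $F_y$. We set
\[
|\sigma|^2=\frac{\sigma\bar\sigma}{\Omega^m}\ \ (\sigma\in R_m),\qquad|t|^2=\frac{h_A\,t\bar t}{\Omega^m}\ \ (t\in M_m),\qquad B_m=\Big(\frac{\mu_m}{\Omega}\Big)^m .
\]
These are functions on $\{S\ne0\}$. On $R_{ka}$ the first one is the Fubini-Study norm. The system (\ref{sys2}) becomes
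\begin{equation}\label{Bm}
B_m=\sup\Big\{|t|^2:\ t\in M_m,\ N_m\int_{X'}|t|^2B_{m-1}^{-1}\,\Omega\le1\Big\}.
\end{equation}

Let $\mathcal E_m\subset f_*\cO_{X'}(A+mK_{X'})$ be the subsheaf generated by $M_m$, and let $r_m$ be its rank. Then $\mathcal E_m\cong\mathcal E_b(k)$. By Serre's theorem $M_m=H^0(Y,\mathcal E_b(k))$ for large $k$. Therefore
\begin{equation}\label{dim}
N_m=r_md_k+O(k^{n-1}),\qquad r_m=r_b .
\end{equation}

\subsection{The correction term}\label{corr}

Let $\ell=\gcd\{m:R_m\ne0\}$, which divides $a$. If $H^0(F,jK_F)\ne0$, then $f_*\cO(jK_{X'})\otimes\cO_Y(k)$ has a nonzero section for large $k$, so $R_{j+ka}\ne0$. Thus
\begin{equation}\label{index}
H^0(F,jK_F)\ne0\ \Longrightarrow\ \ell\mid j .
\end{equation}
Fix a nonzero $\sigma_*\in R_{\ell+k_*a}$ for some $k_*$. Let $E_{m,y}$ be the restriction of $M_m$ to $F_y$. We choose a nonempty Zariski open set $Y^\circ\subset Y_{reg}$ over which the following hold: $f$ is smooth, $\sigma_*$ vanishes identically on no fiber, and each $\mathcal E_b$ is locally free with fibers $E_{b,y}$. On $Y^\circ$ the measure $\nu_0$ has a continuous positive density, and $\Omega_y=\Omega/f^*\nu_0$ is a probability measure on $F_y$.

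Let $y\in Y^\circ$. For homogeneous $\sigma\in R$ the function $|\sigma|$ is constant on $F_y$, since $\sigma^a$ comes from $Y$. Multiplication by a suitable element of $R_a$ identifies $E_{m,y}$ with $E_{m+a,y}$. Multiplication by $\sigma_*$ then embeds $E_{m,y}$ in $E_{m+\ell,y}$. This embedding is onto, because $r_m$ has period $a$. After a scaling, these maps preserve the pointwise norms.

So the spaces $E_{m,y}$ depend only on $m\in\mathbb Z/\ell$. The integrability required in Lemma \ref{eigen} is checked below. We {\bf define} $\lambda(y)$ to be the number given by that lemma for $(F_y,\Omega_y,E_{m,y})$, and we write $T_{m,y}$ for the corresponding maps. Neither $M_m$ nor $\lambda$ depends on $h_A$.

By a {\bf cycle} $\Theta$ we mean a choice of a basis $\{t_{b,i}\}$ of each $M_b$. It defines the functions $\Theta_m=\sum_i|t_{b,i}|^2$, which have period $a$ in $m$. Since $\sum_j|\sigma_j|^2=1$, $\Theta_m$ is also a sum of squares over a spanning set of $M_m$. The base ideal of $M_m$ is invertible, and this has two consequences.
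\begin{itemize}
\item $B_m/\Theta_m$ extends to a smooth positive function on $X'$.
\item For $t\in M_m$ or $t\in M_b$, the form $|t|^2\Theta_{m-1}^{-1}\Omega$ is smooth on $X'$. Indeed, for $t\in M_m$ its density is locally a smooth positive multiple of $|g|^2$ with $g$ meromorphic. It is integrable, so $g$ is holomorphic. For $t\in M_b$, write $|t|^2$ as a sum of terms $|st|^2$ with $s\in R_{ka}$.
\end{itemize}
In particular the integrability on the fibers holds. Moreover the Gram matrix of $\{t_{b,i}\}$ for the hermitian form
\begin{equation}\label{fibernorm}
\|t\|_y^2=r_m\int_{F_y}|t|^2\,\Theta_{m-1}^{-1}\,\Omega_y
\end{equation}
is continuous in $y\in Y^\circ$ and has constant rank $r_m$. Let $g_\Theta(y)$ and $G_\Theta(y)$ be the smallest and the largest of the nonzero eigenvalues of these $a$ matrices. They are continuous on $Y^\circ$. Diagonalizing the matrices, we see that
\begin{equation}\label{sandwich}
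G_\Theta(y)^{-1}\Theta_m\le T_{m,y}\Theta_{m-1}\le g_\Theta(y)^{-1}\Theta_m\qquad\mbox{on }F_y.
\end{equation}

\begin{lemma}\label{lambda}
\begin{enumerate}
\item[(1)] Every cycle satisfies $g_\Theta\le\lambda^{-1}\le G_\Theta$. For each $y\in Y^\circ$ there is a cycle for which both inequalities are equalities at $y$. In particular $\lambda$ is continuous.
\item[(2)] There is $p>1$ such that $\|G_\Theta\nu_0\|_p<\infty$ for every cycle. In particular $\|\lambda^{-1}\nu_0\|_p<\infty$.
\item[(3)] If $p_g(F)=1$, then $\ell=1$ and $\lambda\equiv1$. If $p_g(F)=0$, then $\lambda<1$ on $Y^\circ$. \fbox{}
\end{enumerate}
\end{lemma}
\pf (1) The inequalities follow from (\ref{sandwich}) and Lemma \ref{eigen}(1). Given $y$, take the functions $\Theta_m$ on $F_y$ provided by Lemma \ref{eigen}. Take a basis of $E_{b,y}$ which is orthonormal for $\lambda(y)\|\cdot\|_y^2$. Its sum of squares is $\lambda(y)^{-1}T_{b,y}\Theta_{b-1}=\Theta_b$. Lift it to $M_b$, and complete it to a basis by sections vanishing on $F_y$. This is the required cycle.

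(2) Bounding eigenvalues by the trace, we see that $G_\Theta\nu_0$ is at most the direct image of the smooth form $\sum_br_b\Theta_b\Theta_{b-1}^{-1}\Omega$, with indices taken modulo $a$. Apply Lemma \ref{push}.

(3) The first assertion follows from (\ref{index}) and Lemma \ref{eigen}(2). Suppose that $\lambda(y)=1$. Then $\Theta_m=\Theta_{m-1}$ on $F_y$. This means that
\[
\sum_it_i\bar t_i=(\sigma\bar\sigma)^{1/a}\sum_jt'_j\bar t'_j\qquad\mbox{on }F_y,
\]
for bases $\{t_i\}$ of $E_{m,y}$ and $\{t'_j\}$ of $E_{m-1,y}$ and some $\sigma\in R_a$. On a small open subset of $F_y$ choose a holomorphic root $\tau=\sigma^{1/a}$. Polarizing the identity, as in Calabi's rigidity theorem, we see that the $t_i$ and the $\tau t'_j$ span the same space. So $t_1=\tau t'$ for some $t'\in E_{m-1,y}$. Then $t_1/t'$ is a meromorphic section of $K_{X'}|_{F_y}\cong K_{F_y}$ whose $a$-th power is $\sigma$. It is therefore holomorphic, and $p_g(F)=p_g(F_y)\ne0$. \eop

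By Lemma \ref{lambda}(2) and Theorem \ref{MA}, the equation (\ref{newKE}) has a continuous solution. In the next two subsections we call it $u$. We fix a cycle $\Theta^0$ and set
\[
v_m=\frac am\log\frac{B_m}{\Theta^0_m}\in C^\infty(X').
\]
Changing the cycle changes $v_m$ by $O(1/m)$. We shall prove that $v_m\to u$ uniformly on $X'$.

\subsection{The lower estimate}

\begin{lemma}\label{low2}
$\liminf_{m\to\infty}\inf_{X'}(v_m-u)\ge0$. \fbox{}
\end{lemma}
\pf Fix $\eta>0$. Let $\varepsilon_0$ be given by Proposition \ref{sub}, with $p$ as in Lemma \ref{lambda}(2). We first glue finitely many cycles.

Let $\varepsilon>0$. By Lemma \ref{lambda}(1), a large compact subset of $Y^\circ$ can be covered by coordinate balls $U_1,\dots,U_J\Subset Y^\circ$, with cycles $\Theta^j$ such that $G_{\Theta^j}\le\lambda^{-1}+\varepsilon$ on $U_j$. Put $Y_j=U_j\setminus\bigcup_{1\le i<j}U_i$ and $Y_0=Y\setminus\bigcup U_j$. We choose $\varepsilon$ and the compact set so that
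\[
\|e^{u/a}(\varepsilon+1_{Y_0}G_{\Theta^0})\nu_0\|_p\le\varepsilon_0/2 .
\]
Let $\Theta_m$ be the function equal to $\Theta^j_m$ over $Y_j$, and define $\|t\|_y$ by (\ref{fibernorm}) with this $\Theta_{m-1}$. There is $C_0$ such that every unit section $t\in M_b$ of any of the cycles $\Theta^0,\dots,\Theta^J$ satisfies $\|t\|_{y'}^2\le C_0G_{\Theta^0}(y')$ for all $y'\in Y^\circ$.

Let $Z_\delta$ be the set of points within distance $\delta$ of two different pieces $Y_i$, $Y_j$. As $\delta\to0$ it decreases to a subset of $\bigcup\partial U_j$, which has measure zero. We fix $\delta$ so small that $u$ varies by at most $\eta$ over distances at most $\delta$, and so that
\[
\nu'=e^{u/a}\big(\varepsilon+(1_{Y_0}+C_01_{Z_\delta})G_{\Theta^0}\big)\nu_0
\]
satisfies $\|\nu'\|_p\le\varepsilon_0$. If $y\in Y_j$ and $t$ is a unit section of $\Theta^j$, then
\begin{equation}\label{near}
\|t\|_{y'}^2\,e^{u/a}\nu_0\le\MA(u)+\nu'\qquad\mbox{on }\{y':\dist(y,y')<\delta\}.
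\end{equation}
Indeed, such a point $y'$ lies in $Y_j$ or in $Z_\delta$.

Take $\psi_k$ from Proposition \ref{sub} for this $\nu'$. Put
\[
\Psi_m=\psi_k+\theta u,\qquad\theta=\frac{b-m_0}{a}\in[0,1).
\]
Then $|\Psi_m-\Psi_{m-1}-u/a|\le\eta$. We claim that for all large $m$ and all $\kappa>0$,
\begin{equation}\label{induct}
B_{m-1}\ge\kappa\,e^{\Psi_{m-1}}\Theta_{m-1}\ \Longrightarrow\ B_m\ge e^{-4\eta}\kappa\,e^{\Psi_m}\Theta_m .
\end{equation}
Let $x\in X'$ with $S(x)\ne0$, and let $y=f(x)\in Y_j$. Choose a unit section $t\in M_b$ of $\Theta^j$ with $|t|^2(x)=\Theta_m(x)$. Let $w=|s|^2e^{-\psi_k}$ be the peak function at $y$. Then $st\in M_m$. Integrating first over the fibers, and using (\ref{near}) near $y$ and the decay of $w$ elsewhere, we get
\begin{align*}
\kappa\int_{X'}|st|^2B_{m-1}^{-1}\,\Omega&\le e^\eta\int_Yw\,e^{-\theta u}\,\|t\|_{y'}^2\,e^{u/a}\,d\nu_0(y')\\
&\le e^{2\eta-\theta u(y)}\Big(\frac{e^\eta}{d_k}+Ce^{-c\delta^2k}\Big).
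\end{align*}
In the first line we have not yet used the factor $r_m$ in (\ref{fibernorm}): the same computation bounds $r_m$ times the left hand side. By (\ref{dim}) it follows that
\[
N_m\int_{X'}|st|^2B_{m-1}^{-1}\,\Omega\le\kappa^{-1}e^{4\eta-\theta u(y)}
\]
for large $m$, uniformly in $x$. Since $|st|^2(x)=e^{\psi_k(y)}\Theta_m(x)$, (\ref{Bm}) gives (\ref{induct}).

For any fixed large $m$, the hypothesis of (\ref{induct}) holds with some $\kappa>0$. By induction $B_m\ge c\,e^{m(u/a-5\eta)}\Theta^0_m$, with $c$ independent of $m$. Since $\eta$ is arbitrary, the lemma follows. \eop

\subsection{The upper estimate}

The form $\mu_m$ is the geometric mean of the probability measures $K_j/(N_jK_{j-1})$, $1\le j\le m$. So $\int\mu_m\le1$ by H\"older's inequality. When $\lambda<1$ this bound is not sharp, and we use it only to get compactness.

We have $\Theta_m^0\ge c$ by Lemma \ref{module}, so $\int e^{v_m/a}\Omega\le C$. For a K\"ahler form $\omega_{X'}$ on $X'$ we also have $dd^c\log(B_m/\Theta_m^0)\ge-kf^*\omega-C\omega_{X'}$. Hence the forms $dd^cv_m$ are uniformly bounded below, and the functions $v_m$ are uniformly bounded above. With Lemma \ref{low2}, it follows that
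\[
v(y)=\limsup_{m\to\infty,\ y'\to y}\ \max_{F_{y'}}v_m
\]
is a bounded upper semicontinuous function on $Y^\circ$. We treat it by the method of relaxed limits of Barles and Souganidis (\cite{b-s}).

\begin{lemma}\label{up2}
$v\le u$ on $Y^\circ$. \fbox{}
\end{lemma}
\pf It is enough to verify the hypothesis of Theorem \ref{visc} for $\nu=\lambda^{-1}\nu_0$. Then $v$ extends to a bounded subsolution of (\ref{newKE}) on $Y$, and Theorem \ref{MA} applies.

Suppose that the hypothesis fails for a function $q$ which touches $v$ from above at $y_0$. Then there is a positive definite form $\alpha>\omega+dd^cq$ at $y_0$ with $\alpha^n/\deg Y<e^{q/a}\lambda^{-1}\nu_0$ at $y_0$. Choose coordinates $z$ centered at $y_0$ in which $\alpha=dd^c|z|^2$. By Taylor's formula we may change $q$, keeping $q(y_0)=v(y_0)$, so that $q>v$ on a punctured neighborhood of $y_0$ and
\[
|{\bf e}|^2e^{-q}=e^{-|z|^2}
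\]
for a local holomorphic frame ${\bf e}$ of $\cO_Y(1)$.

Take a cycle $\Theta$ with $g_\Theta(y_0)=\lambda(y_0)^{-1}$. There is $\eta>0$ such that, on every sufficiently small ball $U$ about $y_0$,
\begin{equation}\label{strict}
\MA(q)\le e^{-2\eta}g_0\,e^{q/a}\nu_0,\qquad g_0=\inf_Ug_\Theta .
\end{equation}
Regard $t\in M_m$ as a section $t'\otimes{\bf e}^k$ of $\mathcal E_b(k)$. Then $\|t\|_y^2e^{-mq/a}$ is $e^{-k|z|^2}$ times the squared norm of $t'$ for a continuous hermitian metric on $\mathcal E_b$ which does not depend on $k$. If $U$ is small, this metric is as close as we wish to a constant one in a holomorphic frame. Let $U'\Subset U$ be a smaller ball about $y_0$. The sub-mean value inequality, the formula $\int_{\CC^n}e^{-k|z|^2}\alpha^n=n!/k^n$ and (\ref{dim}) give
\begin{equation}\label{mean}
\|t\|_y^2\,e^{-mq(y)/a}\le e^\eta\,\frac{N_m}{r_m}\int_U\|t\|^2e^{-mq/a}\,\MA(q)\qquad(y\in U',\ m\gg1).
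\end{equation}

Let $C_m$ be the least constant such that $B_m\le C_me^{mq/a}\Theta_m$ over $U$. If $t$ is a competitor in (\ref{Bm}), then
\[
\frac{N_m}{r_m}\int_U\|t\|^2e^{-mq/a}\,e^{q/a}\,d\nu_0\le C_{m-1}.
\]
By (\ref{strict}) and (\ref{mean}), $\|t\|_y^2\le e^{-\eta}g_0C_{m-1}e^{mq(y)/a}$ for $y\in U'$. By (\ref{sandwich}), we have on $F_y$
\[
|t|^2\le\|t\|_y^2\,T_{m,y}\Theta_{m-1}\le e^{-\eta}C_{m-1}e^{mq/a}\Theta_m .
\]
On the compact set $\overline U\setminus U'$ we have $v<q$. So over this set $B_m\le e^{-\eta'm}e^{mq/a}\Theta_m$ for some $\eta'\in(0,\eta]$ and all large $m$. Altogether
\[
C_m\le\max(e^{-\eta}C_{m-1},\,e^{-\eta'm}),
\]
and hence $C_m=O(e^{-\eta'm})$. This gives $v(y_0)\le q(y_0)-a\eta'$, a contradiction. \eop

\noindent{\em Proof of Theorem \ref{total}(1) and (3)}. By Lemmas \ref{low2} and \ref{up2}, the uniformly bounded functions $v_m$ converge to $u$ pointwise over $Y^\circ$, and so in $L^1(X')$. By Hartogs' lemma and Lemma \ref{low2}, the convergence is uniform on $X'$.

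Let $dV\ge\Omega$ be a smooth volume form on $X$. Then
\[
\mu_m=e^{v_m/a}(\Theta^0_m)^{1/m}\,\Omega,\qquad c\le\Theta^0_m\le C(\Omega/dV)^{-(m_0+a)} .
\]
Hence $\mu_m\to e^{u/a}\Omega=\mu_A$ uniformly on $X$. This proves (1). Since $\int_X\mu_A=\int_Y\lambda\,\MA(u)$, assertion (3) follows from Lemma \ref{lambda}(3). \eop

\subsection{The case: $p_g(F)=1$}

Here $\ell=1$, $\lambda\equiv1$ and $r_m$ is constant. So $\mu_m\to\mu:=\mu_{can}$. Put $\rho_m=K_m/(N_mK_{m-1})$. To finish the proof of Theorem \ref{total}(2), we must show that $\int|\rho_m-\mu|\to0$.

Since $\mu_m=(\rho_1\cdots\rho_m)^{1/m}$, the inequality of arithmetic and geometric means gives
\[
\frac1m\sum_{j=1}^m\int(\sqrt{\rho_j}-\sqrt\mu)^2\le2-2\int\sqrt{\mu_m\mu}\longrightarrow0 .
\]
So there are indices $j(m)\le m$ such that
\begin{equation}\label{cesaro}
j(m)/m\to1,\qquad\int|\rho_{j(m)}-\mu|\to0 .
\end{equation}
The next lemma carries this information from $j(m)$ to $m$.

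\begin{lemma}\label{slow}
Let $\tau=\sigma'/\sigma''$ with nonzero $\sigma'\in R_{la+1}$ and $\sigma''\in R_{la}$. Then
\[
\limsup_{m\to\infty}\int(\rho_m-\tau\bar\tau)_+\le\int(\mu-\tau\bar\tau)_+ .\quad\fbox{}
\]
\end{lemma}
\pf By Lemma \ref{module}, the subspace $W=\sigma''M_{j-la}$ of $M_j$ satisfies $\tau W\subset M_{j+1}$. By (\ref{dim}) its codimension is $O(j^{n-1})$. Choose an orthonormal basis $\{t_i\}$ of $M_j$ such that $t_1,\dots,t_w$ span $W$ and $\tau t_1,\dots,\tau t_w$ are orthogonal in $M_{j+1}$.

Put $\phi_i=t_i\bar t_i/K_j$, so that $\sum\phi_i=1$ and $\int\phi_iN_j\rho_j=1$. For $i\le w$ put $\gamma_i=\int\phi_i\,\tau\bar\tau$, which is the squared norm of $\tau t_i$. Then $N_{j+1}\rho_{j+1}\ge\sum_{i\le w}\gamma_i^{-1}\phi_i\,\tau\bar\tau$. For every constant $\kappa>0$ we obtain
\[
\int\min(N_{j+1}\rho_{j+1},\kappa\tau\bar\tau)\ge\sum_{i\le w}\min(1,\kappa\gamma_i)\ge\int\min(N_j\rho_j,\kappa\tau\bar\tau)-\mathrm{codim}\,W .
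\]
Take $\kappa=N_m$, sum over $j(m)\le j<m$, and divide by $N_m$. By (\ref{cesaro}) the total error is $o(1)$, and $N_{j(m)}/N_m\to1$. Hence $\liminf\int\min(\rho_m,\tau\bar\tau)\ge\int\min(\mu,\tau\bar\tau)$, which is the assertion. \eop

We now approximate $\mu$ by forms $\tau\bar\tau$. It is enough to consider a subsequence along which $f_*\rho_m$ converges weakly to a measure $\nu_\infty$ on $Y$. Put $\hat\nu=\nu_\infty+f_*\mu$. Choose $\sigma\in R_a$ whose hyperplane is $\hat\nu$-null, and let $Y_\sigma\subset\CC^N$ be the complement of this hyperplane in $Y$. For $\tau_0=\sigma_*/\sigma^{k_*}$ we have $\tau_0\bar\tau_0=\vartheta\mu$, where $\vartheta$ is continuous and almost everywhere positive on $Y_\sigma$.

Fix $\varepsilon>0$. For small $\delta>0$, the continuous function $g_0=(\vartheta+\delta)^{-1/2}$ satisfies $g_0^2\vartheta\le1$ and $\int(1-g_0^2\vartheta)\,d\mu\le\varepsilon$. Take a large cube in $\CC^N$, divide it by a fine grid with $\hat\nu$-null walls, and shrink the cells slightly. The union $Q$ of the closed cells is a product of finite unions of disjoint squares in $\CC$. By Runge's theorem in each variable, every function which is constant on each cell is a uniform limit of polynomials on $Q$. Thus we find a polynomial $g$ and an open set $U=Y_\sigma\cap\mathrm{int}\,Q$ with
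\[
\hat\nu(Y\setminus U)\le\varepsilon,\qquad\big||g|^2\vartheta-g_0^2\vartheta\big|\le\varepsilon\ \mbox{ on }U .
\]
The form $\tau=g\tau_0$ is as in Lemma \ref{slow}. It satisfies $\int(\mu-\tau\bar\tau)_+\le3\varepsilon$, and $\tau\bar\tau\le(1+\varepsilon)\mu$ over $U$. Since $Y\setminus U$ is closed, we get along the subsequence
\[
\limsup\int(\rho_m-\mu)_+\le3\varepsilon+\varepsilon+\nu_\infty(Y\setminus U)\le5\varepsilon .
\]
Both $\rho_m$ and $\mu$ have mass one, and $\varepsilon$ is arbitrary. This completes the proof of Theorem \ref{total}. \eop

\subsection{The case: $p_g(F)=0$}

Here we prove Theorem \ref{example}. If $u_A-u_{can}$ is constant, then (\ref{newKE}) shows that $\lambda$ is constant. So it suffices to find a threefold on which $\inf\lambda=0$ for every admissible $A$.

Pull back the Legendre family of elliptic curves to a curve $\Gamma$ of genus at least two. Near some point $y_0\in\Gamma$ the smooth fibers are $E_q=\CC^*/q^{\mathbb Z}$, where $q=q(y)\to0$ as $y\to y_0$. The point $-1\in E_q$ extends to a global $2$-torsion section. Let $E'$ be a fixed elliptic curve. On the product of the smooth part of the family with $E'$, let $\iota$ be the involution which translates by this section and acts by $w\mapsto-w$ on $E'$. Let $X\to\Gamma$ be a smooth projective compactification of the quotient.

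The general fiber $F=(E_q\times E')/\iota$ is a bielliptic surface whose canonical bundle has order two. We have $\mathrm{Kod}(X)\ge1$ by \cite{ka}, and the pluricanonical maps are constant on the general fibers. So $\mathrm{Kod}(X)=1$, $Y=\Gamma$ and $\ell=2$. As a threefold, $X$ has a good minimal model. By Lemma \ref{eigen}(2),
\begin{equation}\label{two}
\frac2{\lambda(y)}=\int_{E_q\times E'}(\rho+\rho^{-1}),\qquad\rho=\frac{\Theta_1}{\Theta_0},
\end{equation}
where the integral is taken with respect to the Haar probability measure.

\begin{lemma}
If $y\to y_0$ through points for which $E_q$ is not isogenous to $E'$, then $\lambda(y)\to0$. \fbox{}
\end{lemma}
\pf For such $y$ the pullback of $A$ to $E_q\times E'$ is $A_1\boxtimes A_2$. The degrees $d=\deg A_1\ge0$ and $\deg A_2$ do not depend on $y$. The bundle $A_2$ is symmetric, so there are finitely many possibilities for it, and we may assume that it is fixed. We give it a smooth hermitian metric.

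Sections of $A_1\boxtimes A_2$ are Laurent series $s(z)=\sum z^jg_j$ with $g_j\in H^0(E',A_2)$ and $s(qz)=c_qz^{-d}s(z)$, for some $c_q\in\CC^*$. The involution acts by $s(z)\mapsto\phi(z)\,[-1]^*s(-z)$, where $\phi$ is a unit on $\CC^*$. It commutes with $z\mapsto qz$, so $|\phi(qz)|=|\phi(z)|$ and $\phi$ is constant. We absorb $\phi$ into the lift $[-1]^*$, which is then an involution of $A_2$.

The form $z^{-1}dz\wedge dw$ changes sign under $\iota$. So sections of $A+mK_F$ correspond to series with $[-1]^*g_j=(-1)^{j+m}g_j$. Consequently
\[
\rho=\frac{|G_1|^2}{|G_0|^2},\qquad G_i=\sum_jz^jg_{i,j},\qquad g_{i,j}\in H^0(E',A_2)^{\oplus r},
\]
where $r$ does not depend on $y$ and $g_{i,j}$ has parity $(-1)^{i+j}$.

Let $\|\cdot\|$ be the supremum norm on $E'$, and put $\Phi_i(t)=\max_j(jt+\log\|g_{i,j}\|)$. This function is convex and piecewise linear with integer slopes. Its slope increases by $d$ over a period $T=-\log|q|$, so it has at most $d$ corners in each period.

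Fix $P\ge1$. We call $t$ {\em good} if the following two conditions hold.
\begin{itemize}
\item $\Phi_0$ and $\Phi_1$ are affine on $[t-P,t+P]$, with slopes $j_0$ and $j_1$, say.
\item Either $j_0=j_1$, or $|\Phi_1(t)-\Phi_0(t)|\ge P$.
\end{itemize}
The remaining values of $t$ have total length at most $(8d+2)P$ in each period. If $t$ is good, then $e^{jt}\|g_{i,j}\|\le e^{\Phi_i(t)-P|j-j_i|}$ for all $j$. So for $|z|=e^t$ we have
\[
\rho(z,\cdot)=e^{2(\Phi_1(t)-\Phi_0(t))}\,\frac{|\gamma_1+O(e^{-P})|^2}{|\gamma_0+O(e^{-P})|^2},
\]
where $\|\gamma_i\|=1$ and $\gamma_i$ has parity $(-1)^{i+j_i}$.

Let $\Lambda(P)$ be the infimum of $\int_{E'}(\rho+\rho^{-1})(z,\cdot)$ over all $y$ under consideration and all $z$ for which $\log|z|$ is good. We claim that $\Lambda(P)\to\infty$ as $P\to\infty$. Otherwise there is a sequence with $P\to\infty$ along which these integrals are bounded and $\gamma_0,\gamma_1$ converge. By Fatou's lemma, $\Phi_1(t)-\Phi_0(t)$ stays bounded, and for the limits both $|\gamma_1|^2/|\gamma_0|^2$ and its inverse are integrable on $E'$. The boundedness forces $j_0=j_1$ eventually, so the limits have opposite parities. Their orders of vanishing at $w=0$ are then different. This contradicts the integrability and proves the claim.

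By (\ref{two}) we have $2/\lambda(y)\ge\Lambda(P)\big(1-(8d+2)P/T\big)$. Let $T\to\infty$ and then $P\to\infty$. \eop

Only countably many points $y$ are excluded in the lemma. Hence $\inf\lambda=0$, and Theorem \ref{example} is proved. \fbox{}

\end{document}
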